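\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[width=5.65in,height=8.1in,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{{\lvert #1\rvert}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\FF}{{\mathbf F}}
\newcommand{\XX}{{\mathbf X}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Fl}{{\mathrm{Fl}}}

\title{Flag eigenvectors for a hyperplane walk, by the five lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Denham's theorem, which describes the eigenspaces
of the Bidigare--Hanlon--Rockmore random walk by flags of flats.  The proof
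compares the defining relations of the flag space with the cellular chains
of a zonotope in dimensions at most two, and needs no dimension count.
\end{abstract}
\maketitle

\section{Introduction}
Bidigare, Hanlon and Rockmore~\cite{BHR99} showed that weights on the faces
of a real hyperplane arrangement determine a random walk on its chambers,
now called the BHR walk, whose eigenvalues are indexed by the flats.  Brown
and Diaconis~\cite{BD98} found its stationary distribution and proved
diagonalizability.  Brown~\cite{Br00} extended the theory to left regular
bands.  In that setting, Steinberg~\cite{St10} has a brief proof of
diagonalizability, and Saliola~\cite{Sa12} obtains the eigenspaces from
recursively defined idempotents.

For arrangements there is a closed formula, due to Denham~\cite{De12}.  He
attaches an eigenvector to each flag of flats, and proves that these vectors
span the eigenspaces and satisfy only the standard relations among flags.
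His proof draws on a good deal of theory.  The map is well defined by a
theorem of Varchenko~\cite{Va93}.  It is injective by Varchenko and
Gel$'$fand's results on the filtration by Heaviside functions~\cite{VG87}.
It is surjective because the dimension of the flag space~\cite{SV91} and the
multiplicity of the eigenvalue~\cite{BHR99,BD98} are given by the same
M\"obius number.

Our aim is to prove this result, Theorem~\ref{th:main} below, with none of
those ingredients.  We observe that the definition of the flag space, sorted
by the first step of a flag, is an exact sequence of the same shape as the
one formed by the polygons, edges and vertices of a zonotope.  Denham's map
carries one sequence to the other, so it is an isomorphism by induction and
the five lemma.  The only geometric facts we quote are that an arrangement
is the normal fan of its zonotope, and that a convex polytope has the
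homology of a point.

The use of the zonotope's chain complex comes from \cite[\S5]{BD98}, and its
connection with the flag relations appears in Saliola's work on the face
algebra~\cite{Sa09}.  Remark~\ref{rem:history} makes the comparison in more
detail.

\section{Background and notation}
\subsection{Faces and their product}
Fix a central, essential arrangement $\A$ in $W=\R^\ell$, and a linear form
$f_H$ with kernel $H$ for each $H\in\A$.  A \emph{flat} is an intersection
of hyperplanes of $\A$, the whole space $W$ included.  We write
$X\lessdot Y$ when $Y$ is a flat of codimension one in the flat $X$.  The
subarrangement of hyperplanes containing $X$ is denoted by $\A_X$.

Let $\cF$ be the set of relatively open faces of $\A$.  For $F\in\cF$, write
$\abs{F}$ for its linear span, $\overline{F}$ for the opposite face, and
$F_H$ for the sign of $f_H$ on $F$.  The product $FG$ is the face whose sign
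at $H$ is $F_H$ if $F_H\neq0$, and $G_H$ otherwise.  This makes $\cF$ a
monoid in which
\begin{equation}\label{eq:band}
FF=F\qquad\text{and}\qquad FGF=FG.
\end{equation}

As in \cite{De12}, our scalars are the field $R=\R(w_F\colon F\in\cF)$ of
rational functions in indeterminate weights.  Let $A=R[\cF]$ be the monoid
algebra, and let $s\colon A\to R$ be the algebra homomorphism that sums
coefficients.  For a flat $X$, let $V^X\subseteq A$ be the span of the faces
$F$ with $\abs{F}=X$.  Thus $V=V^W$ has the chambers as a basis.

\subsection{Chains on the zonotope}
For each flat $X$, choose an orientation of its annihilator
$X^\perp\subseteq W^*$, with the empty basis of $W^\perp=0$ positive.  Given
$X\lessdot Y$, pick $f\in Y^\perp$ so that $f$, followed by a positive basis
of $X^\perp$, is a positive basis of $Y^\perp$.  Call
$\{x\in X\colon f(x)>0\}$ the \emph{positive side} of $Y$ in $X$.  For faces
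with $\abs{E}=X$ and $\abs{F}=Y$, put $\varepsilon(E,F)=1$ if $E$ lies on
this side, and $\varepsilon(E,F)=-1$ if not.

A face $F$ spanning $Y$ lies in the closure of exactly two faces spanning
$X$, namely $F^+$ on the positive side and $F^-$ on the other.  Define
\[
\partial_{XY}\colon V^Y\to V^X,\qquad F\mapsto F^+-F^-.
\]
If $E$ is any face spanning $X$, then $FE$ is whichever of $F^\pm$ lies on
the same side as $E$, and $F\overline{E}$ is the other.  Hence
\begin{equation}\label{eq:right}
\partial_{XY}(v)=\pm\, v\,(E-\overline{E})\qquad\text{for all }v\in V^Y,
\end{equation}
where the sign is that of the side containing $E$.

\begin{lemma}[cf.\ {\cite[\S5]{BD98}}]\label{lem:cells}
Fix a flat $X$, and let $Y$ and $Z$ run over the flats of codimension one
and two in $X$, respectively.  The sequence
\begin{equation}\label{eq:cells}
\bigoplus_Z V^Z\xrightarrow{\ \partial\ }\bigoplus_Y V^Y
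\xrightarrow{\ \partial\ }V^X\xrightarrow{\ s\ }R\longrightarrow0
\end{equation}
is exact, where the first two maps have components $\partial_{YZ}$
\textup{(}for $Y\lessdot Z$\textup{)} and $\partial_{XY}$.
\end{lemma}
\begin{proof}
Let $P$ be the zonotope $\sum_H[-f_H|_X,\,f_H|_X]$ in $X^*=W^*/X^\perp$.
Its normal fan consists of the faces of $\A$ contained in $X$
\cite[\S7.3]{Zi95}.  So a face $F$ of codimension $k$ in $X$ corresponds to
a $k$-dimensional face $\hat F$ of $P$, parallel to
$\abs{F}^\perp/X^\perp$.  Call a basis of this quotient positive if its
lift, followed by a positive basis of $X^\perp$, is positive in
$\abs{F}^\perp$.

If $\hat E$ is a facet of $\hat F$, a vector $f\in\abs{F}^\perp$ points out
of $\hat F$ across $\hat E$ exactly when $f>0$ on $E$.  With the outward
vector placed first, the incidence number is therefore $\varepsilon(E,F)$.
Thus \eqref{eq:cells} is the end of the augmented cellular chain complex of
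$P$, which is exact because $P$ is convex.
\end{proof}

\subsection{The walk and its stationary vector}
For a flat $X$, put $\lambda_X=\sum_{F\subseteq X}w_F$, and let $K_X$ be the
operator on $V^X$ of left multiplication by $\sum_{F\subseteq X}w_FF$.  The
transition operator of the BHR walk is $K=K_W$.

For a set $S$ of faces, let $w(S)=\sum_{F\in S}w_F$ and
\[
q_S=\sum_{(F_1,\ldots,F_m)}
\frac{F_1F_2\cdots F_m}{\prod_{j=1}^m(w_{F_j}+\cdots+w_{F_m})}\ \in A,
\]
where the sum is over all orderings of $S$, and $q_\emptyset=1$.  When $S$
consists of all faces contained in $X$, we write $q^X$ for $q_S$.  In that
case every product $F_1\cdots F_m$ spans $X$, so $q^X\in V^X$.  This is
Denham's normalization of the stationary distribution of \cite{BD98}, which
is obtained by sampling faces without replacement.

\begin{lemma}\label{lem:q}
For each flat $X$, we have $K_Xq^X=\lambda_Xq^X$ and $s(q^X)\neq0$.
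\end{lemma}
\begin{proof}
Grouping orderings by their first term gives
\begin{equation}\label{eq:rec}
w(S)\,q_S=\sum_{G\in S}G\,q_{S\setminus G}.
\end{equation}
We show by induction on the size of $S$ that
\begin{equation}\label{eq:drop}
w_FF\,q_S=F\,q_{S\setminus F}\qquad\text{for }F\in S.
\end{equation}
Put $T=S\setminus F$.  For $G\in T$, the identity $FG=FGF$ and the inductive
hypothesis give $w_FFG\,q_{S\setminus G}=FG\,q_{T\setminus G}$.  Using
\eqref{eq:rec} for $S$ and then for $T$, we find
\[
w(S)\,w_FF\,q_S=w_FF\,q_T+F\sum_{G\in T}G\,q_{T\setminus G}
=\bigl(w_F+w(T)\bigr)F\,q_T,
\]
and dividing by $w(S)$ proves \eqref{eq:drop}.

Now sum \eqref{eq:drop} over $F\in S$.  By \eqref{eq:rec}, the result is
$\sum_{F\in S}w_FF\,q_S=w(S)\,q_S$, which gives the first assertion.
Applying $s$ to \eqref{eq:drop} gives $w_F\,s(q_S)=s(q_{S\setminus F})$, so
$s(q_S)=\prod_{F\in S}w_F^{-1}\neq0$.
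\end{proof}

\subsection{Flag spaces}\label{ss:flags}
A \emph{flag} is a chain of flats
$\XX=(X_0\lessdot X_1\lessdot\cdots\lessdot X_p)$, with $p\geq0$.  Let
$\Fl^X$ be the $R$-vector space generated by the flags with $X_0=X$, subject
to the relations
\begin{equation}\label{eq:rel}
\sum_{Y\colon X_{i-1}\lessdot Y\lessdot X_{i+1}}
(X_0,\ldots,X_{i-1},Y,X_{i+1},\ldots,X_p)=0\qquad(0<i<p).
\end{equation}
The flag space of the arrangement is $\Fl(\A)=\Fl^W$.  All flags in one
relation have the same last term, so
\begin{equation}\label{eq:sum}
\Fl(\A)=\bigoplus_X\Fl_p(\A_X),
\end{equation}
where $\Fl_p(\A_X)$ is spanned by the flags from $W$ to $X$, and $p$ is the
codimension of $X$.

We can also sort flags by their first step.  For $X\lessdot Y$, writing $X$
in front of a flag takes relations to relations, and so defines a map
$\iota_{XY}\colon\Fl^Y\to\Fl^X$.  Let $t\colon\Fl^X\to R$ be the coefficient
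of the one-term flag $(X)$, which occurs in no relation.

\begin{lemma}\label{lem:flags}
With $X$, $Y$ and $Z$ as in Lemma~\ref{lem:cells}, the following sequence is
exact:
\[
\bigoplus_Z\Fl^Z\xrightarrow{\ \iota\ }\bigoplus_Y\Fl^Y
\xrightarrow{\ \iota\ }\Fl^X\xrightarrow{\ t\ }R\longrightarrow0.
\]
\end{lemma}
\begin{proof}
The kernel of $t$ is presented by the flags with $p\geq1$ and the relations
\eqref{eq:rel}.  Erase the initial $X$ from each flag.  The generators, and
the relations with $i\geq2$, become those of $\bigoplus_Y\Fl^Y$.  The
relations with $i=1$ become the images under $\iota$ of the generators of
$\bigoplus_Z\Fl^Z$.
\end{proof}

It remains to recall the vectors of \cite{De12}.  Let $\XX$ be a flag from
$W$ to $X=X_p$, and let $F$ be a face spanning $X$.  Choose faces
$\FF=(F_0,\ldots,F_p)$ with $F_p=F$ and $\abs{F_i}=X_i$, each in the closure
of the one before.  Its \emph{flag cochain} and its sign are
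\[
b(\FF)=F_p(F_{p-1}-\overline{F_{p-1}})\cdots(F_0-\overline{F_0}),
\qquad
\varepsilon(\FF)=\prod_{i=0}^{p-1}\varepsilon(F_i,F_{i+1}).
\]
Making one such choice for each $F$, and writing $q^X_F$ for the coefficient
of $F$ in $q^X$, Denham sets
\begin{equation}\label{eq:psi}
\psi_X(\XX)=\sum_{F\colon\abs{F}=X}q^X_F\,\varepsilon(\FF)\,b(\FF)\ \in V.
\end{equation}
By $p$ applications of \eqref{eq:right}, we have
$\varepsilon(\FF)b(\FF)=\partial_{X_0X_1}\cdots\partial_{X_{p-1}X_p}(F)$.
So the choices of $\FF$ do not matter, and
\begin{equation}\label{eq:psi2}
\psi_X(\XX)=\partial_{X_0X_1}\cdots\partial_{X_{p-1}X_p}(q^X).
\end{equation}

\section{The eigenspaces of the walk}
\subsection{Boundary maps along a flag}
We need two properties of the maps in \eqref{eq:psi2}.  The first is that
they commute with the walk.

\begin{lemma}[cf.\ {\cite[\S5]{BD98}}]\label{lem:commute}
If $X\lessdot Y$, then $K_X\partial_{XY}=\partial_{XY}K_Y$.
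\end{lemma}
\begin{proof}
Take faces $F$ and $G$ with $\abs{F}=Y$ and $G\subseteq X$.  If
$G\subseteq Y$, then $G\,\partial_{XY}(F)=\partial_{XY}(GF)$, by
\eqref{eq:right} and associativity.  Suppose $G\not\subseteq Y$.  The signs
of $F^+$ and $F^-$ differ only at hyperplanes $H$ with $H\cap X=Y$, and none
of these contains $G$.  So $GF^+=GF^-$, that is, $G\,\partial_{XY}(F)=0$.
Multiply by $w_G$ and sum over $G$.
\end{proof}

The second property is the heart of the proof, and does not involve the
walk.

\begin{proposition}\label{prop:iso}
For each flat $X$, let $u^X\in V^X$ be a vector with $s(u^X)\neq0$.  Then,
for each flat $X$, the formula
\[
\theta^X(X_0,\ldots,X_p)=
\partial_{X_0X_1}\cdots\partial_{X_{p-1}X_p}(u^{X_p})
\]
defines an isomorphism $\theta^X\colon\Fl^X\to V^X$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:cells}, we have
$\sum_{Y\colon X\lessdot Y\lessdot Z}\partial_{XY}\partial_{YZ}=0$ whenever
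$Z$ has codimension two in $X$.  So all the maps $\theta^X$ respect the
relations \eqref{eq:rel}.  Consider the diagram
\[
\begin{CD}
\bigoplus_Z\Fl^Z @>{\iota}>> \bigoplus_Y\Fl^Y @>{\iota}>> \Fl^X
  @>{t}>> R @>>> 0\\
@VV{\oplus\theta^Z}V @VV{\oplus\theta^Y}V @VV{\theta^X}V @VV{s(u^X)}V @.\\
\bigoplus_Z V^Z @>{\partial}>> \bigoplus_Y V^Y @>{\partial}>> V^X
  @>{s}>> R @>>> 0.
\end{CD}
\]
Its rows are exact by Lemmas~\ref{lem:flags} and \ref{lem:cells}.  The first
two squares commute by the definition of $\theta$.  The third commutes
because $\theta^X$ sends the flag $(X)$ to $u^X$, and every other flag into
the image of $\partial$.

Now use induction on $\dim X$.  The first two vertical maps are isomorphisms
by the inductive hypothesis (the sums are empty if $X=0$), and the last is
multiplication by a nonzero scalar.  By the five lemma, $\theta^X$ is an
isomorphism.
\end{proof}

\subsection{The main result}
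We obtain Denham's theorem, and his corollary on the decomposition of $V$,
by using the stationary vectors in Proposition~\ref{prop:iso}.

\begin{theorem}[Denham~\cite{De12}]\label{th:main}
For each flat $X$ of codimension $p$, formula \eqref{eq:psi} defines an
injective linear map $\psi_X\colon\Fl_p(\A_X)\to V$, whose image is the
whole $\lambda_X$-eigenspace of $K$.  Together these maps form an
isomorphism $\Fl(\A)\to V$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:q}, we may take $u^X=q^X$ for every $X$ in
Proposition~\ref{prop:iso}.  By \eqref{eq:psi2}, the maps $\psi_X$ are then
the restrictions of the isomorphism $\theta^W$ to the summands of
\eqref{eq:sum}.  Hence they are well defined and injective, and $V$ is the
direct sum of their images.  Lemmas~\ref{lem:commute} and \ref{lem:q} give
\[
K\psi_X(\XX)=\partial_{X_0X_1}\cdots\partial_{X_{p-1}X_p}(K_Xq^X)
=\lambda_X\psi_X(\XX).
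\]
Different flats contain different sets of faces, so the scalars
$\lambda_X\in R$ are distinct.  Each summand of $V$ is therefore a whole
eigenspace.
\end{proof}

\begin{example}
Take $n\geq2$ lines in the plane, so that the zonotope is a $2n$-gon.
Number the rays $r_1,\ldots,r_{2n}$ counterclockwise, with weights
$w_1,\ldots,w_{2n}$, and give the origin weight $w_o$.  Let $C_j$ be the
chamber between $r_j$ and $r_{j+1}$, and put $d_j=C_j-C_{j-1}$, with indices
modulo $2n$.  For $1\leq i\leq n$, let $H_i$ be the line through $r_i$ and
$r_{i+n}$.  Choose orientations so that $C_i$ is on the positive side of
$H_i$, and $r_i$ is on the positive side of the origin in $H_i$.  The vector
$q^{H_i}$ is proportional to $w_ir_i+w_{i+n}r_{i+n}$, and we get:
\[
\begin{array}{c|c|c}
\text{flag}&\text{eigenvector, up to a scalar}&\text{eigenvalue}\\ \hline
(W)&q^W&\lambda_W\\
(W,H_i)&w_id_i-w_{i+n}d_{i+n}&w_o+w_i+w_{i+n}\\
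(W,H_i,0)&d_i+d_{i+n}&w_o
\end{array}
\]
The only relation among these $2n+1$ vectors is that the last $n$ sum to
zero.  It expresses the fact that the boundary of the polygon is a cycle.
\end{example}

\begin{remark}
In \cite{De12}, the target of $\psi_X$ is written as the subspace of $V$
annihilated by all products of fewer than $p$ Heaviside functions (the
indicator functions of the half-spaces $f_H>0$).  That $b(\FF)$ lies there
can be seen directly.  In a term of its expansion, exchanging $F_i$ and
$\overline{F_i}$ alters signs only at hyperplanes in
$\A_{X_{i+1}}\setminus\A_{X_i}$.  These $p$ sets are disjoint, so a product
of fewer than $p$ Heaviside functions avoids one of them, and its values on
the terms cancel in pairs.
\end{remark}

\begin{remark}
Proposition~\ref{prop:iso} holds with the same proof over any commutative
ring, provided each $s(u^X)$ is a unit.  Over $\mathbb Z$, taking each $u^X$
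to be a single face shows that the integral flag group is free, so it embeds
in $\Fl(\A)$.

Over $\R$, the argument applies to any probability distribution $w$, even if
some weights vanish and $q^X$ is undefined.  Let $u^X$ be a stationary
distribution of the Markov chain $K_X/\lambda_X$ if $\lambda_X>0$, and any
face spanning $X$ if $\lambda_X=0$.  Then $\theta^W$ maps
$\bigoplus_{X\colon\lambda_X=\lambda}\Fl_p(\A_X)$ isomorphically onto the
$\lambda$-eigenspace of $K$.
\end{remark}

\begin{remark}\label{rem:history}
Lemmas~\ref{lem:cells} and \ref{lem:commute} are due to Brown and
Diaconis~\cite[\S5]{BD98}, and the surjectivity in
Proposition~\ref{prop:iso} is in essence their inductive proof of
diagonalizability.  Lemma~\ref{lem:q} is also known~\cite{BD98,De12}.  Our
identity \eqref{eq:drop} is an algebraic form of the familiar fact that
ignoring one item, when sampling without replacement, gives the same kind of
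sample of the remaining items.

The closest precedent for the rest of Proposition~\ref{prop:iso} is
Saliola's presentation of the face algebra by a quiver with the relations
\eqref{eq:rel}, in \cite{Sa09,Sa08}.  He constructs primitive idempotents,
views the Brown--Diaconis complex as a projective resolution, and computes
Ext groups; see \cite{MSS21} for a generalization.  Aguiar and
Mahajan~\cite[Chapter~14]{AM17} prove a related isomorphism between chains
of flats modulo \eqref{eq:rel} and the Lie elements of an arrangement.  What
we add is the direct comparison of Lemma~\ref{lem:flags} with
Lemma~\ref{lem:cells}.  It shows in one step that Denham's map is well
defined, injective and surjective, with no use of idempotents, filtrations
or the M\"obius function.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM17}
M.~Aguiar and S.~Mahajan, \emph{Topics in hyperplane arrangements}, Math.
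Surveys Monogr., vol.~226, Amer. Math. Soc., 2017.

\bibitem{BHR99}
P.~Bidigare, P.~Hanlon, and D.~Rockmore, \emph{A combinatorial description
of the spectrum for the Tsetlin library and its generalization to hyperplane
arrangements}, Duke Math. J. \textbf{99} (1999), 135--174.

\bibitem{Br00}
K.~S. Brown, \emph{Semigroups, rings, and Markov chains}, J. Theoret.
Probab. \textbf{13} (2000), 871--938.

\bibitem{BD98}
K.~S. Brown and P.~Diaconis, \emph{Random walks and hyperplane
arrangements}, Ann. Probab. \textbf{26} (1998), 1813--1854.

\bibitem{De12}
G.~Denham, \emph{Eigenvectors for a random walk on a hyperplane
arrangement}, Adv. in Appl. Math. \textbf{48} (2012), 312--324;
arXiv:1010.0232.

\bibitem{MSS21}
S.~Margolis, F.~Saliola, and B.~Steinberg, \emph{Cell complexes, poset
topology and the representation theory of algebras arising in algebraic
combinatorics and discrete geometry}, Mem. Amer. Math. Soc. \textbf{274}
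(2021); arXiv:1508.05446.

\bibitem{Sa08}
F.~Saliola, \emph{On the quiver of the descent algebra}, J. Algebra
\textbf{320} (2008), 3866--3894; arXiv:0708.4213.

\bibitem{Sa09}
F.~Saliola, \emph{The face semigroup algebra of a hyperplane arrangement},
Canad. J. Math. \textbf{61} (2009), 904--929; arXiv:math/0511717.

\bibitem{Sa12}
F.~Saliola, \emph{Eigenvectors for a random walk on a left-regular band},
Adv. in Appl. Math. \textbf{48} (2012), 306--311.

\bibitem{SV91}
V.~V. Schechtman and A.~N. Varchenko, \emph{Arrangements of hyperplanes and
Lie algebra homology}, Invent. Math. \textbf{106} (1991), 139--194.

\bibitem{St10}
B.~Steinberg, \emph{A simple proof of Brown's diagonalizability theorem},
arXiv:1010.0716.

\bibitem{Va93}
A.~N. Varchenko, \emph{Bilinear form of real configuration of hyperplanes},
Adv. Math. \textbf{97} (1993), 110--144.

\bibitem{VG87}
A.~N. Varchenko and I.~M. Gel$'$fand, \emph{Heaviside functions of a
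configuration of hyperplanes}, Funct. Anal. Appl. \textbf{21} (1987),
255--270.

\bibitem{Zi95}
G.~M. Ziegler, \emph{Lectures on polytopes}, Grad. Texts in Math., vol.~152,
Springer, 1995.

\end{thebibliography}
\end{document}
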